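\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\di}{\operatorname{div}}

\title{Brake orbits without symmetry and saturation of the density constraint\\ in first order Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first order potential Mean Field Games with a density constraint and a double-well potential. Cesaroni and Cirant constructed brake orbits of every large period for these games, assuming that a reflection exchanges the two wells. We remove this assumption. Brake orbits exist with every minimal period above an explicit threshold, which cannot be lowered in general, and their transitions converge in the quadratic Wasserstein distance to minimal heteroclinic connections. For the model with Riesz interaction $|x|^{\alpha-d}$, the same authors asked whether the orbits are compactly supported characteristic functions. We prove that the supports are always uniformly bounded. If $\alpha<2$ and the confining potential is mildly regular, the orbits are characteristic functions at almost every time. For every $\alpha\ge2$ this can fail.

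\medskip
\noindent{\footnotesize\textbf{AMS-Subject Classification.} 49N80, 37J46, 37J51, 49Q22, 35Q89}
\end{abstract}

\tableofcontents

\section{Introduction}

A first order Mean Field Game (MFG) models a continuum of identical agents. Each agent pays for its own speed, and pays a running cost $f(x,m)$ that depends on the distribution $m$ of the population. In the theory of Lasry and Lions \cite{LL}, equilibria formally solve
\[
-\partial_tu+\tfrac12|\nabla u|^2=f(x,m),\qquad \partial_tm-\di(m\nabla u)=0 .
\]
When $f$ is the derivative of a functional $\cW$, they are critical points of the action
\[
J_I(m)=A_I(m)+\int_I\cW(m(t))\,dt,\qquad A_I(m)=\frac12\int_I|m'|^2(t)\,dt,
\]
where $I$ is a time interval and $|m'|$ is the metric speed for the Wasserstein distance $d_2$. We impose a maximal density $\rho>0$, so that the state space is
\[
X=\{m\in\cP_2(\R^d):\ m\le\rho\,dx\}.
\]
By a \emph{curve} we mean a locally absolutely continuous map from an interval to $(X,d_2)$ with $|m'|\in L^2_{\rm loc}$. The constraint adds a pressure to the Hamilton--Jacobi equation, see \cite{CMS}. We only use the variational formulation.

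Cesaroni and Cirant \cite{CC} considered double-well potentials $\cW:X\to[0,\infty)$ with the following four properties, which are our standing assumptions.
\begin{itemize}
\item[\bf(Z)] The zero set of $\cW$ is $\cM=\cM^-\cup\cM^+$, where $\cM^\pm$ are nonempty and compact, and $2q_0:=d_2(\cM^-,\cM^+)>0$.
\item[\bf(lsc)] $\cW$ is lower semicontinuous with respect to $d_p$ for $1\le p<2$.
\item[\bf(BDD)] $C^{-1}\int|x|^2dm-C\le\cW(m)\le C\int(1+|x|^2)\,dm$ for some $C>0$.
\item[\bf(CON)] If $\cW(m_n)\to0$, then $d_2(m_n,\cM)\to0$.
\end{itemize}
As in \cite{CC}, a derivative of $\cW$ is needed only to speak of equilibria. We write $\langle f(m),\mu\rangle=\int f(x,m)\,d\mu(x)$ and understand differentiability in the following sense.
\begin{itemize}
\item[\bf(DER)] There is a continuous $f:\R^d\times X\to\R$, with $|f(x,m)|/(1+|x|^2)$ bounded when $m$ ranges in a bounded set, such that $\cW(\mu)-\cW(m)=\int_0^1\langle f(m+\theta(\mu-m)),\mu-m\rangle\,d\theta$.
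\end{itemize}
A curve $m$ is a (mean field Nash) \emph{equilibrium} on a compact interval $I$ if
\begin{equation}\label{nash}
A_I(\mu)-A_I(m)+\int_I\langle f(m(t)),\mu(t)-m(t)\rangle\,dt\ge0
\end{equation}
for all curves $\mu$ with the same end values. It is a \emph{free equilibrium} if \eqref{nash} holds for all curves $\mu$ on $I$. An equilibrium on $\R$ is a curve that is an equilibrium on every compact interval.

The main theorems of \cite{CC} give brake orbits of every large period $T$, that is, periodic equilibria going back and forth between the two wells, and show that they converge to heteroclinic connections. They require one more hypothesis:
\begin{itemize}
\item[\bf(REF)] A reflection $\mathcal R$ of $\R^d$ leaves $\cW$ invariant and exchanges $\cM^-$ and $\cM^+$.
\end{itemize}
This hypothesis is essential to the method, which comes from Fusco, Gronchi and Novaga \cite{FGN}. Brake orbits are saddle points of the action, and the symmetry removes their unstable direction.

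Without symmetry, the known constructions prescribe the mechanical energy. See \cite{AS,FGN2,AMZ} for systems in $\R^N$, \cite{AM} for elliptic systems, and \cite{IM} for a recent quasilinear extension. The period is then not controlled, and at a critical level of the potential the orbit need not be periodic. Heteroclinic connections do not need symmetry. In metric spaces, for potentials with finitely many zeros, they were obtained by Monteil and Santambrogio \cite{MS}.

\smallskip
We show that {\bf(REF)} can be dropped while still prescribing the period. We start from the fixed energy functional of \cite{AM,AMZ} and \emph{minimize over the energy level too}, with the half period as the price of raising the level. Set
\[
\delta(q)=\inf\{\cW(m):d_2(m,\cM)\ge q\},\qquad \delta_0=\delta(q_0).
\]
These numbers are positive by {\bf(CON)}. For $0\le\eps<\delta_0$, the set $\{\cW\le\eps\}$ is the disjoint union of
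\[
S^\pm_\eps=\{m\in X:\ \cW(m)\le\eps,\ d_2(m,\cM^\pm)\le q_0\},
\]
and in fact $d_2(\cdot,\cM^\pm)<q_0$ on $S_\eps^\pm$. Let $\Gamma_\eps$ be the set of curves on $\R$ that are equal to an element of $S^-_\eps$ near $-\infty$ and to an element of $S^+_\eps$ near $+\infty$. Define
\[
J^\eps(m)=A_\R(m)+\int_\R(\cW(m)-\eps)_+\,dt,\qquad c(\eps)=\inf_{\Gamma_\eps}J^\eps,\qquad c_0=c(0).
\]
For $L=T/2$ our problem is
\begin{equation}\label{problem}
\mathcal E(L)=\inf\{J^\eps(m)+\eps L:\ 0\le\eps<\delta_0,\ m\in\Gamma_\eps\},
\end{equation}
and the threshold for the period is
\begin{equation}\label{Tstar}
T_*=2\inf_{0\le\eps<\delta_0}\frac{c(\eps)}{\delta_0-\eps}\le\frac{2c_0}{\delta_0}.
\end{equation}

\begin{theorem}\label{main}
Assume {\bf(Z)}, {\bf(lsc)}, {\bf(BDD)} and {\bf(CON)}. For every $T>T_*$ there are $\eps_T\le 2c_0/T$ and a curve $m^T$ of minimal period $T$, with $m^T(-t)=m^T(t)$, such that the following holds.
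\begin{itemize}
\item[a)] The level $\eps_T$ and the restriction of $m^T$ to $[0,T/2]$, extended by constants, solve \eqref{problem}. Moreover $\frac12|(m^T)'|^2=(\cW(m^T)-\eps_T)_+$ a.e.
\item[b)] There is $t_T\in(0,T/2)$ such that the recentred transition
\[
\hat m^T(t)=m^T\big(\min\{(t+t_T)_+,T/2\}\big)
\]
has the following property. For each $q\in(0,q_0)$ there is $s(q)$, independent of $T$, such that if $T>2s(q)$ then
\begin{equation}\label{close}
d_2(\hat m^T(t),\cM^\pm)<q\qquad\text{for }\pm t\ge s(q).
\end{equation}
\item[c)] If {\bf(DER)} holds, then $m^T$ is a free equilibrium on $[0,T/2]$. Hence it is a brake orbit in the sense of Definition \ref{defbrake}.
\end{itemize}
\end{theorem}

The range $T>T_*$ cannot be enlarged in general, see Remark \ref{sharp}. We make no assumption on the critical points of $\cW$, so the orbit may have to wait at its turning points. The two waiting times are found as Lagrange multipliers.

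Let $\cH$ be the set of curves on $\R$ with $d_2(m(t),\cM^\pm)\to0$ as $t\to\pm\infty$.

\begin{theorem}\label{het}
Assume {\bf(Z)}, {\bf(lsc)}, {\bf(BDD)} and {\bf(CON)}.
\begin{itemize}
\item[a)] $J_\R$ attains its minimum on $\cH$, and the minimum is $c_0$. Under {\bf(DER)}, every minimizer is an equilibrium.
\item[b)] $J_{[0,T]}(m^T)\to2c_0$ as $T\to\infty$. Every sequence $T_n\to\infty$ has a subsequence along which $\hat m^{T_n}$ converges to a minimizer in the distance $d_2$, locally uniformly in time. The momenta converge weakly in $L^2$.
\end{itemize}
\end{theorem}

In the symmetric case, \cite[Theorem 1.2]{CC} gives convergence in $d_p$ for $p<2$. When {\bf(REF)} holds, our orbits need not coincide with the symmetric ones.

\subsection{A model problem}

The motivating example of \cite{CC} is a crowd with a spatial preference $W$ and an attractive Riesz interaction of order $\alpha\in(0,d)$:
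\begin{equation}\label{model}
\cW(m)=\int W\,dm+\cI_*-\cI(m),\qquad \cI(g)=\iint\frac{g(x)g(y)}{|x-y|^{d-\alpha}}\,dx\,dy,\qquad \cI_*=\max_X\cI .
\end{equation}
We assume that
\begin{equation}\label{assW}
\begin{gathered}
W\ge0\text{ is continuous},\qquad C^{-1}|x|^2-C\le W(x)\le C(1+|x|^2),\\
\{W=0\}\text{ is the union of two disjoint closed balls, each of volume at least }1/\rho.
\end{gathered}
\end{equation}
Theorems \ref{main} and \ref{het} then apply. Call a measure \emph{saturated} if it has the form $\rho\chi_E$. The elements of $\cM^\pm$ are saturated, with $E$ a ball.

It is asked in \cite[Section 1.1]{CC} whether brake orbits and minimal heteroclinics have compact support and are saturated. A partial answer is given in \cite{CC2}: in dimension one, if $W$ is $C^1$ and radially increasing at infinity and the attraction dominates $|W'|$, there are minimizing brake orbits consisting of a moving interval.

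We treat every dimension, with no condition on the strength of the attraction. By a \emph{variational orbit} we mean a brake orbit constructed in Theorem \ref{main}, a minimizer of $J_\R$ on $\cH$, or, when $W$ is symmetric, one of the symmetric minimizers of \cite[Theorems 1.1 and 1.2]{CC}. For saturation we need the one-sided condition
\begin{equation}\label{semi}
W(x+y)+W(x-y)-2W(x)\le o(|y|^\alpha)\quad\text{as }y\to0,\text{ locally uniformly in }x.
\end{equation}
For $\alpha<2$ it holds if $W$ is locally semiconcave. For $\alpha<1$ it also holds if $W$ is locally Lipschitz.

\begin{theorem}\label{thmodel}
Let $\cW$ be given by \eqref{model}, with $W$ as in \eqref{assW}.
\begin{itemize}
\item[a)] There is a ball, depending only on $d,\alpha,\rho$ and the constant $C$ in \eqref{assW}, that contains the support of $m(t)$ for all $t$ and for every equilibrium $m$ on $\R$ with $\sup_tJ_{[t,t+1]}(m)<\infty$. This covers all variational orbits.
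\item[b)] If $\alpha<2$ and \eqref{semi} holds, every variational orbit is saturated at almost every time.
\item[c)] For every $\alpha\in[2,d)$ there is a symmetric $W$ with bounded second derivatives, satisfying \eqref{assW}, with the following property. Every variational orbit that is heteroclinic, or periodic with large enough period, fails to be saturated on a set of times of positive measure.
\end{itemize}
\end{theorem}

So the dividing line is the Newtonian kernel, and in dimensions one and two item b) covers all Riesz kernels. The question in \cite{CC} is phrased for all times and for compact sets. Item b) gives almost all times and bounded measurable sets. We do not know whether exceptional times occur, whether the sets can be taken closed, or whether \eqref{semi} is necessary.

Several tools in the proof are borrowed. Item a) uses partial balayage \cite{GS}, viewed as a $d_2$-contraction, and Widman's hole-filling trick. It is a primal counterpart of the pressure bounds of Lavenant and Santambrogio \cite{LS2}. In item b), the control of the velocity is in the spirit of the comparison with translates in \cite{CMS,GM}. High frequency perturbations were used to prove bang-bang properties, in another setting, by Mazari, Nadin and Privat \cite{MNP}. Item c) uses the flow interchange technique of \cite{MMS}, brought to MFG in \cite{LS1}.

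\subsection*{Notation}
We identify measures with their densities. $B_r$ is the open ball of radius $r$ centred at $0$, and $a\wedge b=\min\{a,b\}$. The positive constants $c,C$ may change from line to line.

\section{The Wasserstein spaces}

We use the following standard facts. See \cite[Theorems 8.2.1 and 8.3.1]{AGS} and \cite[Section 2 and Lemma 3.2]{CC}.

\begin{lemma}\label{standard}
Let $I$ be a compact interval.
\begin{itemize}
\item[i)] $A_I(m)$ is the minimum of $\frac12\int_I\int|w|^2/m$ over the momenta $w$ with $\partial_tm+\di w=0$. In particular $A_I$ is convex. If $m\le\rho$, the optimal momentum $w=vm$ satisfies $\|w\|_{L^2}^2\le2\rho A_I(m)$.
\item[ii)] For each curve $m$ there is a probability $Q$ on paths $\gamma\in H^1(I;\R^d)$ such that $\gamma(t)$ has law $m(t)$ and $\gamma'=v(t,\gamma)$. We say that $Q$ \emph{represents} $m$. Conversely, the marginals $\mu(t)\in\cP_2(\R^d)$ of any random path satisfy $A_I(\mu)\le\frac12\E\int_I|\gamma'|^2$.
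\item[iii)] The $d_2$-geodesic between two elements of $X$ lies in $X$.
\item[iv)] A sequence of curves with bounded $A_I$, and bounded at one time, has a subsequence that converges to a curve, uniformly in $d_p$ for $p<2$. The quantities $A_I(m)$ and $d_2(m(t),\cM^\pm)$ are lower semicontinuous under this convergence.
\end{itemize}
\end{lemma}

By iii) and {\bf(BDD)}, $c(\eps)\le c_0<\infty$.

\begin{lemma}\label{expand}
Assume {\bf(DER)}. Then $\cW$ is continuous on $X$, and as $\theta\to0^+$
\[
\cW(m+\theta(\mu-m))=\cW(m)+\theta\langle f(m),\mu-m\rangle+o(\theta)
\]
uniformly for $m,\mu$ in compact sets. For $m,\mu$ in a bounded set, $|\cW(m+\theta(\mu-m))-\cW(m)|\le C\theta$.
\end{lemma}

\begin{proof}
If $\nu_n\to\nu$ and $\mu_n\to\mu$ in $X$, then $f(\cdot,\nu_n)\to f(\cdot,\nu)$ locally uniformly, and the second moments of $\mu_n$ are uniformly integrable. Hence $\langle f(\nu),\mu\rangle$ is jointly continuous. It is also bounded on bounded sets. All the claims now follow from the integral formula in {\bf(DER)}.
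\end{proof}

\section{Brake orbits of prescribed period}

\begin{definition}\label{defbrake}
A {\bf brake orbit} of period $T$ is an even, $T$-periodic curve that is a free equilibrium on $[0,T/2]$.
\end{definition}

Adding \eqref{nash} over consecutive half periods, we see that a brake orbit is an equilibrium on $\R$, and that it satisfies \eqref{nash} on $[0,T]$ against all periodic competitors. The latter is the equilibrium property of \cite{CC}, where the turning times are $\pm T/4$.

Fix $T>T_*$ and $L=T/2$. By \eqref{Tstar}, $\mathcal E(L)<\delta_0L$. We first show that the transition can be assumed to last at most $L$.

\begin{lemma}\label{short}
Let $m\in\Gamma_\eps$ with $J^\eps(m)+\eps L<\delta_0L$. Then there are $\bar\eps\in[\eps,\delta_0)$, $\tau\in(0,L]$ and $\bar m\in\Gamma_{\bar\eps}$ such that $\bar m$ is constant on $(-\infty,0]$ and on $[\tau,\infty)$, $\cW(\bar m)>\bar\eps$ on $(0,\tau)$, and
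\[
J^{\bar\eps}(\bar m)+\bar\eps L\le J^\eps(m)+\eps L .
\]
\end{lemma}

\begin{proof}
For $e\ge\eps$, let $n(e)$ be the measure of $\{t:\cW(m(t))>e\}$. This function is finite, nonincreasing and right continuous, and it vanishes for large $e$. Let $\bar\eps$ be the least $e\ge\eps$ with $n(e)\le L$. By the layer cake formula,
\[
J^{\bar\eps}(m)+\bar\eps L=J^\eps(m)+\eps L-\int_\eps^{\bar\eps}(n(e)-L)\,de\le J^\eps(m)+\eps L.
\]
In particular $\bar\eps<\delta_0$. The sets $S^\pm_{\bar\eps}$ are closed and disjoint. Let $t_-$ be the last time at which $m\in S^-_{\bar\eps}$, and let $t_+$ be the first later time at which $m\in S^+_{\bar\eps}$. Then $\cW(m)>\bar\eps$ on $(t_-,t_+)$, so $\tau:=t_+-t_-\le n(\bar\eps)\le L$. Restrict $m$ to $[t_-,t_+]$, extend it by constants, and translate time.
\end{proof}

\begin{proposition}\label{exist}
Problem \eqref{problem} has a solution $(m,\eps)$ such that, for some $\tau\in(0,L]$, the curve $m$ is constant on $(-\infty,0]$ and on $[\tau,\infty)$, and $\cW(m)>\eps$ on $(0,\tau)$. Moreover $\frac12|m'|^2=\cW(m)-\eps$ a.e.\ on $(0,\tau)$.
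\end{proposition}

\begin{proof}
By Lemma \ref{short} there is a minimizing sequence $(m_n,\eps_n)$ in which $m_n$ moves only during $[0,L]$. The energies $A_{[0,L]}(m_n)$ and the points $m_n(0)$ are bounded. Along a subsequence, $\eps_n\to\eps\le\mathcal E(L)/L<\delta_0$, and $m_n\to m$ as in Lemma \ref{standard} iv). By that lemma, {\bf(lsc)} and Fatou's lemma, $m\in\Gamma_\eps$ and $(m,\eps)$ is a solution. One more application of Lemma \ref{short} gives the required form.

Let $\lambda$ be a measurable function on $(0,\tau)$ with values in $[\frac12,2]$. The change of time $dt'=\lambda(t)\,dt$ turns $m$ into a curve in $\Gamma_\eps$ with
\[
J^\eps=\int_0^\tau\frac{|m'|^2}{2\lambda}+\lambda\,(\cW(m)-\eps)\,dt .
\]
This is minimal for $\lambda\equiv1$, and the first variation gives the last claim.
\end{proof}

The spare time $L-\tau$ has to be spent at the end points $\sigma_-=m(0)$ and $\sigma_+=m(\tau)$, and it matters how it is shared. The next notion describes states at which no waiting is needed. It is relevant only for Theorem \ref{thmodel} b).

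\begin{definition}\label{steep}
A state $\sigma\in X$ is {\bf steep} if for all small $\beta>0$ there is a curve $\nu_\beta$ on $[0,1]$ with
\[
\nu_\beta(0)=\sigma,\qquad \cW(\nu_\beta(1))\le\cW(\sigma)-\beta,\qquad \sup_{[0,1]}\cW(\nu_\beta)\le\cW(\sigma)+\beta,\qquad A_{[0,1]}(\nu_\beta)=o(\beta).
\]
\end{definition}

\begin{proposition}\label{multipliers}
Assume {\bf(DER)}, and let $m,\eps,\tau$ be as in Proposition \ref{exist}. There are $a_-,a_+\ge0$ with $a_-+a_+=L-\tau$ such that $m$ is a free equilibrium on $[-a_-,\tau+a_+]$, and such that $a_\pm=0$ if $\sigma_\pm$ is steep.
\end{proposition}

\begin{proof}
By continuity, $\cW(\sigma_\pm)=\eps$. We consider triples $(\mu,e_-,e_+)$, where $e_\pm\in\R$ and $\mu$ is a curve on $\R$ that is constant near $\pm\infty$. Put
\[
g(t)=\langle f(m(t)),\mu(t)-m(t)\rangle,\qquad I_-=(-\infty,0),\qquad I_+=(\tau,\infty).
\]
For each of the two signs we proceed as follows. If $\sigma_\pm$ is not steep, we require $g(\pm\infty)\le e_\pm$ and set $P_\pm=\int_{I_\pm}(g-e_\pm)_+\,dt$. If $\sigma_\pm$ is steep, we require nothing and set $P_\pm=0$. Since $g$ is affine in $\mu$, the admissible triples form a convex set, and
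\[
\Lambda=A_\R(\mu)-A_\R(m)+\int_0^\tau g\,dt+P_-+P_+
\]
is a finite convex function on it.

\smallskip
{\it Step 1: first variation.} We claim that every admissible triple satisfies
\begin{equation}\label{firstvar}
\Lambda+(L-\tau)\max\{e_-,e_+\}\ge0.
\end{equation}
Fix $e>\max\{e_-,e_+\}$, and let $m_\theta=m+\theta(\mu-m)$ and $\eps_\theta=\eps+\theta e$. By Lemma \ref{expand}, uniformly in $t$,
\begin{equation}\label{exp}
\cW(m_\theta)-\eps_\theta=\cW(m)-\eps+\theta(g-e)+o(\theta).
\end{equation}

Suppose first that neither end point is steep. For small $\theta>0$, the states $m_\theta(\pm\infty)$ are close to $\sigma_\pm$ and satisfy $\cW\le\eps_\theta$. Hence $0\le\eps_\theta<\delta_0$ and $m_\theta\in\Gamma_{\eps_\theta}$. Recall that $\cW(m)-\eps$ is positive on $(0,\tau)$ and zero elsewhere. Minimality, the convexity of $A$, \eqref{exp} and dominated convergence give
\begin{align*}
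0&\le J^{\eps_\theta}(m_\theta)-J^\eps(m)+\theta eL\\
&\le\theta\Big[A_\R(\mu)-A_\R(m)+\int_0^\tau(g-e)\,dt+P_-+P_++eL\Big]+o(\theta).
\end{align*}
So $\Lambda+(L-\tau)e\ge0$, and \eqref{firstvar} follows.

If $\sigma_-$ is steep, we redefine $m_\theta$ on $I_-$. Take $\beta=k\theta$, with $k$ a large constant. Let $\nu$ be the curve $\nu_\beta$ run backwards on $[-s,0]$, and constant before $-s$. Here $s=s(\theta)\to0$ is chosen so that $A(\nu)=A_{[0,1]}(\nu_\beta)/s=o(\theta)$. Set $m_\theta=(1-\theta)\nu+\theta\mu(0)$ on $I_-$. For small $\theta$ we have $\cW(m_\theta)\le\cW(\nu)+C\theta$ there, with $C$ independent of $k$. If $k\ge C+|e|$, it follows that $m_\theta(-\infty)\in S^-_{\eps_\theta}$. The contribution of $I_-$ to $J^{\eps_\theta}(m_\theta)$ is at most $A(\nu)+2k\theta s=o(\theta)$. So the computation above holds with $P_-=0$. The same modification is made on $I_+$ if $\sigma_+$ is steep.

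\smallskip
{\it Step 2: the waiting times.} Consider the points $(y_-,y_+)\in\R^2$ such that, for some admissible triple, $y_\pm\ge\Lambda+(L-\tau)e_\pm$ for both signs. They form a nonempty convex set, which by \eqref{firstvar} misses the open negative quadrant. By separation there is $\lambda\in[0,1]$ such that $\lambda y_-+(1-\lambda)y_+\ge0$ on this set. With $a_-=\lambda(L-\tau)$ and $a_+=(1-\lambda)(L-\tau)$, this reads
\begin{equation}\label{lagr}
\Lambda+a_-e_-+a_+e_+\ge0\qquad\text{for all admissible triples.}
\end{equation}
If $\sigma_\pm$ is steep, then $e_\pm$ is arbitrary and does not enter $\Lambda$, so $a_\pm=0$.

\smallskip
{\it Step 3: the equilibrium property.} Let $\mu$ be any curve on $I=[-a_-,\tau+a_+]$, and define $g$ on $I$ as before. Let $t_-$ and $t_+$ be minimum points of $g$ on $[-a_-,0]$ and on $[\tau,\tau+a_+]$ respectively, and let $e_\pm=g(t_\pm)$. Restrict $\mu$ to $[t_-,t_+]$ and extend it by constants to a curve $\tilde\mu$.

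Since $m$ is constant on $I_-$ and on $I_+$, the function $g$ associated with $\tilde\mu$ equals $e_-$ before $t_-$ and $e_+$ after $t_+$. So $(\tilde\mu,e_-,e_+)$ is admissible, and
\[
A_\R(\tilde\mu)\le A_I(\mu),\qquad P_-+a_-e_-\le\int_{-a_-}^0g\,dt,\qquad P_++a_+e_+\le\int_\tau^{\tau+a_+}g\,dt .
\]
Inserting these bounds in \eqref{lagr} gives \eqref{nash}.
\end{proof}

To localize the transition we use two lower bounds of the kind found in \cite{FGN,AMZ,CC}.

\begin{lemma}\label{lower}
There is $C_1$ such that the following holds for every curve $m$ on $I=[t_1,t_2]$.
\begin{itemize}
\item[i)] If $d_2(m(t_1),\cM^-)\le r$ and $d_2(m(t_2),\cM^+)\le r$, with $r\le q_0$, then $J_I(m)\ge c_0-C_1r$.
\item[ii)] If $d_2(m(t),\cM)$ takes on $I$ a value $\le q/2$ and a value $\ge q$, then $J_I(m)\ge j(q):=\frac q2\sqrt{2\delta(q/2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), join the end points to $\cM^-$ and $\cM^+$ by unit speed geodesics. This produces a curve in $\Gamma_0$, and by {\bf(BDD)} it adds at most $C_1r$ to the action. For ii), there is an arc of length at least $q/2$ on which $d_2(m,\cM)\ge q/2$. On this arc $\frac12|m'|^2+\cW(m)\ge\sqrt{2\delta(q/2)}\,|m'|$.
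\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: the orbit.} Take $m,\eps,\tau$ from Proposition \ref{exist}. Under {\bf(DER)}, take $a_\pm$ from Proposition \ref{multipliers}. Otherwise let $a_-=0$. Set $\eps_T=\eps$ and $m^T(t)=m(t-a_-)$ on $[0,L]$, and extend $m^T$ evenly and $T$-periodically. Items a) and c) follow. The times at which $m^T\in S_\eps^-$ form a single proper arc of $\R/T\mathbb Z$, possibly a point, so the minimal period is $T$. Since $\cW\le(\cW-\eps)_++\eps$, we have
\begin{equation}\label{upper}
J_{[0,L]}(m^T)\le\mathcal E(L)\le c_0,\qquad \eps_TL\le\mathcal E(L)\le c_0 .
\end{equation}

{\it Step 2: the transition time.} Choose $t_T\in(0,L)$ with $d_2(m^T(t_T),\cM^-)=q_0$. Then also $d_2(m^T(t_T),\cM)=q_0$. Given $q$, fix $r\in(0,q/2)$ with $C_1r<j(q)$, and let $s(q)=c_0/\delta(r)$. If $L>s(q)$, then $\eps_T<\delta(r)$. Hence $m^T(0)$ is within $r$ of $\cM^-$, and $m^T(L)$ is within $r$ of $\cM^+$.

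Let $t_1$ be the last time before $t_T$, and $t_2$ the first time after $t_T$, at which $d_2(m^T,\cM)\le r$. By \eqref{upper}, $t_2-t_1\le s(q)$. If $m^T(t_1)$ were within $r$ of $\cM^+$, Lemma \ref{lower} applied on $[0,t_1]$ and on $[t_1,t_T]$ would give $J_{[0,L]}(m^T)\ge c_0-C_1r+j(q)>c_0$. So $m^T(t_1)$ is within $r$ of $\cM^-$. In the same way, $m^T(t_2)$ is within $r$ of $\cM^+$.

Therefore $J_{[t_1,t_2]}(m^T)\ge c_0-C_1r$, and the action on $[0,t_1]\cup[t_2,L]$ is less than $j(q)$. By Lemma \ref{lower} ii) and continuity, $d_2(m^T,\cM^-)<q$ on $[0,t_1]$ and $d_2(m^T,\cM^+)<q$ on $[t_2,L]$. This proves \eqref{close}.
\end{proof}

\begin{remark}\label{sharp}\upshape
The threshold $T_*$ is optimal in general. Let $d=\rho=1$, let $b=b(m)$ be the barycentre of $m$, and set
\[
\cW(m)=V(b)+\int(x-b)^2dm-\tfrac1{12}.
\]
Here $V\in C^2(\R)$ equals $\frac14(1-b^2)^2$ on $[-2,2]$, and $V''=11$ elsewhere. The wells are the unit intervals centred at $\pm1$, so $q_0=1$.

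Let $Y$ be the quantile function of $m$ minus $b$, and let $Y_0(s)=s-\frac12$. Both $Y_0$ and $Y-Y_0$ are nondecreasing on $(0,1)$ with zero mean, so $\int Y^2-\frac1{12}\ge\int(Y-Y_0)^2$. Since $V(b)\ge\frac14(1-|b|)^2$, we obtain $\cW\ge\frac14d_2(\cdot,\cM)^2$. Thus $\delta_0=\frac14$, and all our assumptions hold, with $f=V'(b)x+(x-b)^2$. Translating a unit interval gives
\[
c(\eps)\le\int_{-1}^1\sqrt{2(V-\eps)_+}\,db=(\pi+o(1))(\delta_0-\eps)\qquad\text{as }\eps\to\delta_0,
\]
so $T_*\le2\pi$.

Conversely, testing \eqref{nash} with small translations of $m(t)$ shows that the barycentre of an equilibrium solves $b''=V'(b)$. If $b$ is nonconstant and $T$-periodic, then $\int_0^T(b'')^2=-\int_0^TV''(b)(b')^2<\int_0^T(b')^2$. Wirtinger's inequality gives $T>2\pi$. So $T_*=2\pi$, and no equilibrium of period $T\le T_*$ visits both $S_\eps^-$ and $S_\eps^+$ for any $\eps<\delta_0$.
\end{remark}

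\section{Heteroclinic connections}

\begin{definition}
A {\bf heteroclinic connection} is a curve in $\cH$ that is an equilibrium on $\R$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{het}]
{\it Step 1: the limit is a minimizer.} By Lemma \ref{lower} i), $J_\R\ge c_0$ on $\cH$. The same lemma, together with \eqref{close} and \eqref{upper}, gives $J_{[0,T]}(m^T)=2J_{[0,T/2]}(m^T)\to2c_0$.

Let $m_n=\hat m^{T_n}$, with optimal momentum $w_n$, and let $\eps_n=\eps_{T_n}$. We have $J^{\eps_n}(m_n)\le c_0$, $\eps_n\to0$ and $d_2(m_n(0),\cM)=q_0$. Along a subsequence, $m_n\to m$ locally uniformly in $d_p$ for $p<2$, and $w_n\rightharpoonup w$ in $L^2(\R\times\R^d)$. The pair $(m,w)$ solves the continuity equation, and $m\in\cH$ by \eqref{close}. For an open set $U\subset\R\times\R^d$, the integral
\[
\iint_U\frac{|w|^2}m=\sup_{\Xi\in C_c(U;\R^d)}\iint2\,\Xi\cdot w-|\Xi|^2m
\]
is lower semicontinuous under this convergence. Using also {\bf(lsc)} and Fatou's lemma,
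\[
c_0\le J_\R(m)\le\frac12\iint\frac{|w|^2}m+\int\cW(m)\,dt\le\liminf_nJ^{\eps_n}(m_n)\le\limsup_nJ^{\eps_n}(m_n)\le c_0 .
\]
So $m$ is a minimizer and $w$ is its optimal momentum. As each of the two terms is lower semicontinuous, $\iint|w_n|^2/m_n\to\iint|w|^2/m$.

\smallskip
{\it Step 2: convergence in $d_2$.} Let $k_{n,R}=\int_\R\int_{|x|\ge R}|w_n|^2/m_n$. The convergence of the total kinetic energy, and its lower semicontinuity on $\R\times B_R$, give $\lim_{R\to\infty}\limsup_nk_{n,R}=0$.

Let $N_R(\mu)=\|(|x|-R)_+\|_{L^2(\mu)}$, which is $1$-Lipschitz for $d_2$. Fix $q\in(0,q_0)$ and $S\ge s(q)$. By Lemma \ref{standard} ii), the Cauchy--Schwarz inequality and \eqref{close}, for large $n$ we have
\[
\sup_{|t|\le S}N_R(m_n(t))\le N_R(m_n(S))+\sqrt{2Sk_{n,R}}\le q+\sup_{\cM^+}N_R+\sqrt{2Sk_{n,R}}.
\]
Let $n\to\infty$ and then $R\to\infty$. Since $\cM^+$ is compact, the right side tends to $q$, which is arbitrary. So for every convergent sequence $t_n\to t$, the second moments of $m_n(t_n)$ are uniformly integrable, and $d_2(m_n(t_n),m(t))\to0$. This proves b).

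\smallskip
{\it Step 3: the equilibrium property.} Let $m$ be any minimizer, and let $\mu$ agree with $m$ outside a compact interval $I$. Then $J_I(m+\theta(\mu-m))\ge J_I(m)$. Letting $\theta\to0$, the convexity of $A_I$ and Lemma \ref{expand} give \eqref{nash}.
\end{proof}

\section{The model problem}

\subsection{Standing assumptions}

From now on $\cW$ is given by \eqref{model}--\eqref{assW}, and $K(x)=|x|^{\alpha-d}$. Properties {\bf(Z)}, {\bf(lsc)}, {\bf(BDD)} and {\bf(CON)} are verified in \cite[Section 5]{CC}, by arguments that need neither the symmetry of $W$ nor the equality of the two radii. Property {\bf(DER)} holds with $f=W-2K*m$. Indeed, $K$ is the sum of an integrable function and an arbitrarily small bounded one, so $K*m(x)$ is bounded and continuous on $\R^d\times X$. In particular
\begin{equation}\label{growth}
c|x|^2-C\le f(x,m)\le C(1+|x|^2)\qquad\text{on }\R^d\times X.
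\end{equation}
For $g\in L^1\cap L^\infty$ we have $\cI(g)=c_{d,\alpha}\int|\xi|^{-\alpha}|\hat g|^2d\xi$, with $c_{d,\alpha}>0$. By scaling,
\begin{equation}\label{scal}
\cI(g)\le\Big(\int g\Big)^{1+\alpha/d}\cI_*\qquad\text{if }0\le g\le\rho .
\end{equation}

The symmetric minimizers of \cite{CC} are equilibria on $\R$, by the argument of \cite[Corollary 3.5]{CC}. They satisfy \eqref{nash} against symmetric competitors, on $[-T/4,T/4]$ with free ends in the periodic case, and on $[-S,S]$ with fixed ends in the heteroclinic case. Replacing a general $\mu(t)$ by $\frac12(\mu(t)+\mathcal R_\#\mu(-t))$ does not increase the left side of \eqref{nash}.

\subsection{Bounded supports}

We want to reroute the agents who travel far, but the new routes may cross saturated regions. The next lemma restores the constraint at a cost proportional to the excess mass.

\begin{lemma}\label{bal}
To each $\mu\in\cP_2(\R^d)$ with bounded density one can associate $\Pi\mu\in X$ so that $\Pi$ is $1$-Lipschitz for $d_2$, $\Pi$ is the identity on $X$, and
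\[
\int(1+|x|^2)\,|\Pi\mu-\mu|\le C(d,\rho)\int(1+|x|^2)(\mu-\rho)_+ .
\]
\end{lemma}

\begin{proof}
Let $F(z)=z\log(z/\rho)-z+\rho$ for $z\ge\rho$, and $F=0$ on $[0,\rho]$. This function is $C^1$, convex, superlinear and doubling. Its pressure $zF'(z)-F(z)=(z-\rho)_+$ satisfies McCann's condition, since $z^{1/d-1}(z-\rho)_+$ is nondecreasing. By \cite[Theorems 11.2.1 and 11.2.5]{AGS}, the functional $\int F(\mu)$ generates a semigroup $\mu\mapsto\mu_s$ of $d_2$-contractions, which is the limit of the implicit Euler scheme and solves
\begin{equation}\label{stefan}
\partial_s\mu_s=\Delta(\mu_s-\rho)_+
\end{equation}
in distributions. The elements of $X$ minimize the functional, so they are fixed. Write $n_s=\mu_s\wedge\rho$ and $e_s=(\mu_s-\rho)_+$.

\smallskip
{\it Step 1: $n_s$ is nondecreasing in $s$.} Let $\nu$ minimize $\int F(\nu)+d_2^2(\mu,\nu)/(2\tau)$, and suppose that $k=(\mu\wedge\rho-\nu)_+$ is not zero. The off-diagonal part of an optimal plan from $\mu$ to $\nu$ has first marginal at least $(\mu-\nu)_+\ge k$. Leave a portion $k$ of this mass where it is. The transport cost strictly decreases. The new target is at most $\nu+k\le\max\{\nu,\rho\}$, so $\int F$ does not increase. This contradiction shows that $\nu\ge\mu\wedge\rho$. Iterating and passing to the limit gives $\mu_s\ge\mu\wedge\rho$, and the semigroup property gives the claim.

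\smallskip
{\it Step 2: decay of the excess.} By \eqref{stefan}, $\partial_se_s-\Delta e_s=-\partial_sn_s\le0$. Testing with nonnegative solutions of the backward heat equation, we find that $e_{s+\sigma}$ is bounded by the heat flow of $e_s$ at time $\sigma$, hence by $(4\pi\sigma)^{-d/2}\|e_s\|_1$. The set $\{e_{s+\sigma}>0\}$ has measure at most $1/\rho$. Choosing $(4\pi\sigma)^{-d/2}=\rho/2$, we get $\|e_{s+\sigma}\|_1\le\frac12\|e_s\|_1$. Since $\|e_s\|_1=1-\int n_s$ is nonincreasing,
\[
\int_0^\infty\|e_s\|_1\,ds\le2\sigma\|e_0\|_1 .
\]

{\it Step 3: the limit.} It follows that $\mu_s$ converges in $L^1$ to the probability density $\Pi\mu:=\lim_sn_s\le\rho$. The contraction property passes to the limit. By \eqref{stefan},
\[
\int|x|^2\mu_s=\int|x|^2\mu+2d\int_0^s\|e_r\|_1\,dr,\qquad\text{so}\qquad\int|x|^2\,\Pi\mu\le\int|x|^2\mu+4d\sigma\|e_0\|_1 .
\]
Hence the nonnegative function $\Pi\mu-n_0$ has mass $\|e_0\|_1$ and second moment at most $\int(|x|^2+4d\sigma)e_0$. As $\Pi\mu-\mu=(\Pi\mu-n_0)-e_0$, the lemma follows.
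\end{proof}

\begin{proof}[Proof of Theorem \ref{thmodel} a)]
It suffices to consider $t=0$. Let $Q$ represent $m$ on $[-n,n]$, and let $\Omega=\{\gamma:|\gamma(0)|>R\}$. The number $p=Q(\Omega)$ is the mass of $m(0)$ outside $B_R$, so it does not depend on $n$. Set
\[
E_k=\int_\Omega\int_{-k}^k|\gamma'|^2+|\gamma|^2\,dt\,dQ,\qquad 1\le k\le n.
\]

Fix $\lambda_0\in(0,1)$ and an integer $k<n$. Let $\lambda(t)$ equal $\lambda_0$ for $|t|\le k$, equal $1$ for $|t|\ge k+1$, and be affine in between. Replace each $\gamma\in\Omega$ by $\lambda\gamma$, and call $\mu(t)$ the new marginals. They have bounded densities, and $(\mu(t)-\rho)_+$ is at most the density of the modified agents. The curve $\Pi\mu$ agrees with $m$ for $|t|\ge k+1$, and
\[
A(\Pi\mu)-A(m)\le A(\mu)-A(m)\le\frac12\int_\Omega\int|(\lambda\gamma)'|^2-|\gamma'|^2\,dt\,dQ .
\]
We test \eqref{nash} with $\Pi\mu$. By \eqref{growth} and Lemma \ref{bal},
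\[
E_{k+1}\le C\int_\Omega\int_{-k-1}^{k+1}1+|(\lambda\gamma)'|^2+|\lambda\gamma|^2\,dt\,dQ\le C_2\big(kp+\lambda_0^2E_k+E_{k+1}-E_k\big),
\]
where $C_2\ge1$ depends only on the data, and not on $\lambda_0$. Choose $\lambda_0^2=1/(2C_2)$. Since $E_k\le E_{k+1}$, we get
\[
E_k\le\vartheta\,(E_{k+1}+kp),\qquad \vartheta=\frac{2C_2}{1+2C_2}<1 .
\]
Iterating, and using $|\gamma(0)|^2\le C\int_{-1}^1|\gamma'|^2+|\gamma|^2$, we obtain
\[
R^2p\le CE_1\le C\vartheta^{n-1}E_n+C_3\,p ,
\]
with $C_3$ depending only on the data. By hypothesis and {\bf(BDD)}, $E_n=O(n)$. Letting $n\to\infty$ gives $p=0$ as soon as $R^2>C_3$.
\end{proof}

\subsection{Saturation for $\alpha<2$}

The idea is that mollifying a minimizer at scale $\ell$ costs only $o(\ell^\alpha)$. If the minimizer is not saturated, we can then add ripples of wavelength $\ell$ that gain $c\,\ell^\alpha$ in the interaction. To keep their kinetic cost low, we attach the ripples to randomly chosen agents.

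Given $\kappa\in(0,\rho/8)$, we fix the following objects, on which constants may depend.
\begin{itemize}
\item A smooth radial probability density $\eta$ with $\{\eta>0\}=B_{R_1}$, $R_1\ge3$, and $\rho\|\nabla\eta\|_1\le\kappa$. We set $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$, and $m_\ell=m*\eta_\ell$ for $m\in X$, with $m_0=m$. Then $|\nabla m_\ell|\le\kappa/\ell$.
\item A vector field $\Xi\in C_c^\infty(B_1;\R^d)$ such that $h=\di\Xi$ satisfies $h\not\equiv0$ and $|h|\le\kappa$. Then $\cI(h(\cdot/\ell))=\ell^{d+\alpha}\cI(h)>0$.
\end{itemize}
Let $m\in X$ be supported in a fixed ball, and let $0\le s\le\ell$. By \eqref{semi} and the bound $1-|\hat\eta(s\xi)|^2\le C\min\{1,|\ell\xi|^2\}$,
\begin{equation}\label{moll}
\cW(m_s)-\cW(m)\le o(\ell^\alpha)+C\ell^\alpha\int|\hat m|^2\min\{|\ell\xi|^{-\alpha},|\ell\xi|^{2-\alpha}\}\,d\xi ,
\end{equation}
where the first term is uniform in $m$ and $s$. Since $\alpha<2$ and $\|m\|_2^2\le\rho$, the last integral is uniformly bounded, and it tends to zero with $\ell$ for each $m$.

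\begin{proposition}\label{sat}
Assume $\alpha<2$ and \eqref{semi}. Let $m$ be a curve on a compact interval $I$, supported in a fixed ball. Suppose that $J_I(m)\le J_I(\mu)$ for all curves $\mu$ with the same end values and with $\sup_Id_2(\mu,m)$ small enough. Then $m(t)$ is saturated for a.e.\ $t\in I$.
\end{proposition}

\begin{proof}
Let $v$ be the optimal velocity of $m$, and let $Q$ represent $m$. Fix an open interval $I'$ with closure in the interior of $I$. Fix smooth functions $\zeta,\psi:I\to[0,1]$ such that $\zeta=1$ on $I'$, $\zeta=0$ on $\partial I$, and $\psi$ has compact support in $I'$.

\smallskip
{\it Step 1: the mollified curve.} Let $\mu_\ell(t)=m(t)*\eta_{\ell\zeta(t)}$. This is the law of $\gamma(t)+\ell\zeta(t)Z$, where $Z$ has density $\eta$ and is independent of $\gamma$. Since $\E Z=0$, on any subinterval the kinetic energy of $\mu_\ell$ exceeds that of $m$ by at most $C\ell^2$.

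On $I'$ we have $\mu_\ell=m_\ell$, and we use the better velocity $v_\ell=((vm)*\eta_\ell)/m_\ell$. It satisfies
\[
\int|v|^2m-\int|v_\ell|^2m_\ell=\iint|v(y)-v_\ell(x)|^2\eta_\ell(x-y)\,m(y)\,dy\,dx=:V_\ell(t).
\]
Let $\tilde J_\ell\ge J_I(\mu_\ell)$ be the action of $\mu_\ell$ computed with the velocity $v_\ell$ on $I'$. By minimality, \eqref{moll} and dominated convergence,
\[
J_I(m)\le\tilde J_\ell\le J_I(m)-\frac12\int_{I'}V_\ell\,dt+o(\ell^\alpha).
\]
Therefore
\begin{equation}\label{almost}
\tilde J_\ell\le J_I(m)+o(\ell^\alpha),\qquad\int_{I'}V_\ell\,dt=o(\ell^\alpha).
\end{equation}

The quantity $V_\ell$ controls the relative velocity of nearby agents. Indeed, for each $x$,
\[
\iint|v(y)-v(y')|^2\eta_\ell(x-y)\eta_\ell(x-y')\,dm(y)\,dm(y')=2m_\ell(x)\int|v(y)-v_\ell(x)|^2\eta_\ell(x-y)\,dm(y).
\]
We integrate in $x$. Since $m_\ell\le\rho$ and $\eta*\eta\ge c$ on $\overline B_{R_1}$, we get
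\begin{equation}\label{pair}
\iint_{|y-y'|\le R_1\ell}|v(y)-v(y')|^2\,dm(y)\,dm(y')\le C\ell^dV_\ell(t).
\end{equation}

{\it Step 2: the ripples.} Let $N=\lceil\ell^{-d}\rceil$. Take paths $\gamma_1,\dots,\gamma_N$ with law $Q$ and uniform signs $s_1,\dots,s_N\in\{\pm1\}$, all independent. Let $G:\R\to[0,1]$ be Lipschitz with $\{G>0\}=(3\kappa,\rho-3\kappa)$, and let $\Theta$ be smooth with $\chi_{B_2}\le\Theta\le\chi_{B_3}$. Define
\[
n_i(t)=\sum_{j\ne i}\Theta\Big(\frac{\gamma_i(t)-\gamma_j(t)}\ell\Big),\qquad
\varphi_i(t)=\psi(t)\,\frac{G\big(m_\ell(t,\gamma_i(t))\big)}{1+n_i(t)},
\]
\[
h_i(t,x)=\varphi_i(t)\,h\Big(\frac{x-\gamma_i(t)}\ell\Big),\qquad H=\sum_is_ih_i .
\]
If $k$ of the points $\gamma_i(t)$ lie within $\ell$ of $x$, each of them has $1+n_i(t)\ge k$. So $|H|\le\kappa$.

Let $U$ be the set of $(t,x)$ such that $\varphi_i(t)\ne0$ and $|x-\gamma_i(t)|<\ell$ for some $i$. On $U$ we have $2\kappa\le m_\ell\le\rho-2\kappa$. Moreover $H(t)$ is the divergence of a field bounded by $C\ell$ and vanishing outside the time section of $U$, which has volume at most $C$. Hence $\mu_\ell+H$ takes values in $X$. Lemma \ref{standard} i), applied to $\lambda\mapsto m_\ell+\lambda H$, gives $d_2(\mu_\ell+H,\mu_\ell)\le C\ell$.

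A momentum for $h_i$ is $\gamma_i'h_i-\ell\varphi_i'\,\Xi((x-\gamma_i)/\ell)$. So a momentum for $m_\ell+H$ on $I'$ is $v_\ell(m_\ell+H)+z$, where
\[
z=\sum_is_iz_i,\qquad z_i=(\gamma_i'-v_\ell)h_i-\ell\varphi_i'\,\Xi\Big(\frac{x-\gamma_i}\ell\Big).
\]
We will see in Step 3 that $z_i\in L^2$ almost surely, so $\mu_\ell+H$ is an admissible competitor for small $\ell$. Its kinetic energy density and its potential are
\[
\tfrac12|v_\ell|^2(m_\ell+H)+v_\ell\cdot z+\frac{|z|^2}{2(m_\ell+H)},\qquad
\cW(m_\ell)+\langle f(m_\ell),H\rangle-\cI(H).
\]
The field $z$ vanishes a.e.\ outside $U$, and $m_\ell+H\ge\kappa$ on $U$. We use this bound in the denominator and average over the signs, which removes the linear terms and the cross terms. By minimality,
\[
J_I(m)\le\tilde J_\ell+\frac N{2\kappa}\,\E\iint|z_1|^2-N\,\E\int\cI(h_1)\,dt .
\]
With \eqref{almost}, this gives
\begin{equation}\label{balance}
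\ell^\alpha\,\E\int\varphi_1^2\,dt\le C\ell^{-d}\,\E\iint|z_1|^2+o(\ell^\alpha).
\end{equation}

{\it Step 3: the cost.} Fix a.e.\ $t\in I'$. Since $\gamma_1'=v(\gamma_1)$ and $\eta\ge c$ on $B_1$, the definition of $V_\ell$ yields
\[
\ell^{-d}\,\E\int|z_1|^2dx\le CV_\ell+C\ell^2\,\E|\varphi_1'|^2 .
\]
Also $|\varphi_1'|\le C+C|\frac d{dt}m_\ell(t,\gamma_1)|+|n_1'|$. From $m_\ell(t,\gamma_1(t))=\int\eta_\ell(\gamma_1(t)-\gamma(t))\,dQ(\gamma)$ we get
\[
\frac d{dt}m_\ell(t,\gamma_1)=\int\nabla\eta_\ell(\gamma_1-y)\cdot(v(\gamma_1)-v(y))\,dm(y).
\]
Here $\int|\nabla\eta_\ell(\gamma_1-y)|\,dm(y)\le C/\ell$ and $|\nabla\eta_\ell|\le C\ell^{-d-1}\chi_{B_{R_1\ell}}$. By the Cauchy--Schwarz inequality and \eqref{pair}, the expected square of this derivative is at most $C\ell^{-2}V_\ell$.

Next, $|n_1'|\le C\ell^{-1}\sum_{j\ge2}Y_j$, where $Y_j=|v(\gamma_1)-v(\gamma_j)|\,\chi_{B_{3\ell}}(\gamma_1-\gamma_j)$. Given $\gamma_1$, the $Y_j$ are independent, and each is nonzero with probability at most $C\ell^d$. Therefore $(\E[Y_j\,|\,\gamma_1])^2\le C\ell^d\,\E[Y_j^2\,|\,\gamma_1]$. By \eqref{pair},
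\[
\E\Big(\sum_{j\ge2}Y_j\Big)^2\le(N+CN^2\ell^d)\,\E Y_2^2\le CV_\ell .
\]
Altogether, by \eqref{almost} and $\alpha<2$,
\[
\ell^{-d}\,\E\iint|z_1|^2\le C\int_{I'}V_\ell\,dt+C\ell^2=o(\ell^\alpha).
\]

{\it Step 4: the gain.} We have $\E[n_1\,|\,\gamma_1]\le CN\ell^d\le C$. By Jensen's inequality,
\[
\E\,\varphi_1(t)^2\ge c\,\psi(t)^2\int G(m_\ell)^2m\,dx .
\]
So \eqref{balance} and Step 3 show that $\iint\psi^2G(m_\ell)^2m\to0$. Since $m_\ell\to m$ in $L^1$, we conclude that $\iint\psi^2G(m)^2m=0$. As $\kappa$, $I'$ and $\psi$ are arbitrary, $m\in\{0,\rho\}$ a.e.
\end{proof}

A static version of the same construction takes care of the waiting intervals.

\begin{lemma}\label{static}
Assume $\alpha<2$ and \eqref{semi}. If $\sigma\in X$ has bounded support and is not saturated, then it is steep.
\end{lemma}

\begin{proof}
Choose $\kappa$ so that $\{4\kappa<\sigma<\rho-4\kappa\}$ has positive measure. For small $\ell$, the set $\{3\kappa\le\sigma_\ell\le\rho-3\kappa\}$ lies in a fixed ball and has measure at least $c$. A maximal $2\ell$-separated subset $\{x_i\}$ of it has between $c\ell^{-d}$ and $C\ell^{-d}$ points. Let $H=\sum_is_ih((x-x_i)/\ell)$. By averaging, some choice of signs gives $\cI(H)\ge c_1\ell^\alpha$, with $c_1>0$ independent of $\ell$. Replacing $H$ by $-H$ if necessary, we also have $\langle f(\sigma_\ell),H\rangle\le0$.

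Follow first $\lambda\mapsto\sigma_{\lambda\ell}$ and then $\lambda\mapsto\sigma_\ell+\lambda H$, for $\lambda\in[0,1]$. As in Steps 1 and 2 above, this curve lies in $X$ and has kinetic energy $O(\ell^2)$. By \eqref{moll}, $\cW\le\cW(\sigma)+o(\ell^\alpha)$ along it, and $\cW\le\cW(\sigma)-c_1\ell^\alpha+o(\ell^\alpha)$ at its end. This verifies Definition \ref{steep} with $\beta=c_1\ell^\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmodel} b)]
By item a), variational orbits are supported in a fixed ball. Minimizers of $J_\R$ on $\cH$ satisfy the hypothesis of Proposition \ref{sat} on every compact interval. The symmetric minimizers of \cite{CC} satisfy it on $[0,T/4]$, or on compact subintervals of $[0,\infty)$, because a perturbation there extends by symmetry.

Now consider the brake orbits of Theorem \ref{main}, with $m,\eps,\tau$ as in Proposition \ref{exist}. Let $I\subset(0,\tau)$ be a compact interval. By the continuity of $\cW$, curves uniformly close to $m$ on $I$ have $\cW>\eps$. So the minimality of $m$ for $J^\eps$ gives the hypothesis of Proposition \ref{sat} on $I$. Finally, if $a_\pm>0$, then $\sigma_\pm$ is not steep by Proposition \ref{multipliers}, so it is saturated by Lemma \ref{static}.
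\end{proof}

\subsection{Loss of saturation for $\alpha\ge2$}

Let $2\le\alpha<d$. In this subsection constants depend only on $d,\alpha,\rho$. We first show that a saturated crowd cannot sit where $W$ is very concave.

\begin{lemma}\label{entropy}
There is $C_0$ with the following property. Suppose that $W$ has bounded second derivatives, and that an equilibrium $m$ is saturated at a.e.\ time of an open interval $I$. Let $0\le\varphi\in C_c^\infty(I)$, with $\{\varphi>0\}$ an interval. Then
\[
\int_I\varphi(t)\Big(C_0+\int\Delta W\,dm(t)\Big)dt\ge0 .
\]
\end{lemma}

\begin{proof}
Let $w$ be the optimal momentum of $m$. For $s>0$ put $\mu=e^{s\varphi(t)\Delta}m$ and $\bar w=e^{s\varphi(t)\Delta}w$. Then $\mu(t)\in X$, and $\tilde w=\bar w-s\varphi'\nabla\mu$ is a momentum for $\mu$. Its kinetic energy is finite, since $\int|\nabla\mu|^2/\mu\le d/(2s\varphi)$ and $(\varphi')^2/\varphi$ is bounded.

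The entropy $\mathcal S(t)=\int\mu\log\mu$ is bounded on the support of $\varphi$. On $\{\varphi>0\}$, the chain rule \cite[Sections 10.1.2 and 10.4.3]{AGS} gives $\mathcal S'=\int\tilde w\cdot\nabla\mu/\mu$. Expanding $|\bar w|^2=|\tilde w+s\varphi'\nabla\mu|^2$ and using Jensen's inequality, we get
\[
\int\frac{|\tilde w|^2}\mu\le\int\frac{|\bar w|^2}\mu-2s\varphi'\mathcal S'\le\int\frac{|w|^2}m-2s\varphi'\mathcal S' .
\]
Thus $A(\mu)-A(m)\le s\int\varphi''\mathcal S\,dt$. As $s\to0$, $\mathcal S(t)$ converges boundedly to $\int m\log m$, which equals $\log\rho$ for a.e.\ $t$. Since $\int\varphi''=0$, we obtain $A(\mu)-A(m)\le o(s)$.

Next, $s^{-1}\int W\,d(\mu-m)$ converges boundedly to $\varphi\int\Delta W\,dm$. Finally,
\[
2\int(K*m)(m-\mu)=2c_{d,\alpha}\int|\xi|^{-\alpha}\big(1-e^{-s\varphi|\xi|^2}\big)|\hat m|^2\le2c_{d,\alpha}\,s\varphi\int|\xi|^{2-\alpha}|\hat m|^2\le C_0\,s\varphi .
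\]
The last step uses $0\le\alpha-2<d$ and the bounds on $\hat m$ in $L^\infty$ and in $L^2$. Insert the three estimates in \eqref{nash}, divide by $s$, and let $s\to0$.
\end{proof}

\begin{lemma}\label{conc}
There are $R_0,\delta_1>0$ such that every $m\in X$ with $\cI_*-\cI(m)\le\delta_1$ gives mass at least $3/4$ to some slab $\{a\le x_1\le a+R_0\}$.
\end{lemma}

\begin{proof}
If there is no such slab, the quantiles of $x_1$ of orders $1/8$ and $7/8$ are at least $R_0$ apart. Cut $m$ by a hyperplane $\{x_1=a\}$, with $a$ uniformly distributed between them. Two points $x,y$ are separated with probability at most $|x-y|/R_0$. Apply \eqref{scal} to the two pieces, and split the cross term at $|x-y|=\sqrt{R_0}$. This gives
\[
\cI(m)\le\Big[\big(\tfrac18\big)^{1+\alpha/d}+\big(\tfrac78\big)^{1+\alpha/d}\Big]\cI_*+R_0^{-1/2}\,\cI_*+R_0^{(\alpha-d)/2}.
\]
The bracket is less than $1$. So the right side is less than $\cI_*-\delta_1$ if $R_0$ is large and $\delta_1$ is small.
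\end{proof}

\begin{proof}[Proof of Theorem \ref{thmodel} c)]
{\it Step 1: the potential.} Let $|B_r|=1/\rho$ and $R=3R_0+2$. Let $D$ be large, and put $\omega=D^{-1/4}$. Let $p(s)=|s|$ for $|s|\ge R$, and $p(s)=(s^2+R^2)/(2R)$ for $|s|\le R$. Writing $x=(x_1,x')$, we set
\[
W(x)=\omega^2g\big(p(x_1),x'\big),\qquad g(y)=\tfrac12\operatorname{dist}\big(y,\,(D+r)e_1+B_r\big)^2 .
\]
This $W$ is even in $x_1$ and satisfies \eqref{assW}. It vanishes on the closed balls of radius $r$ centred at $\pm(D+r)e_1$.

We have $0\le\nabla^2g\le\mathrm{Id}$, $|p'|\le1$ and $p''=R^{-1}\chi_{(-R,R)}$. For $|x_1|<R$, the value of $\partial_1g$ at $(p(x_1),x')$ lies in $[-D-2r,R-D]$. Hence $W$ has bounded second derivatives, and
\begin{equation}\label{lap}
\nabla^2W\le\omega^2\,\mathrm{Id},\qquad\Delta W\le d\omega^2-\omega^2\,\frac{D-R}R\,\chi_{\{|x_1|<R\}}.
\end{equation}
Let $b(s)=\omega(D-p(s))_+$, which is $\omega$-Lipschitz. Then $W(x)\ge\frac12b(x_1)^2$, with equality on the segment $[-De_1,De_1]$. Let $u(x)=\int_{-\infty}^{x_1}b$ and $\bar c=\int_\R b$. Then $u=0$ on the left ball and $u=\bar c$ on the right ball.

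\smallskip
{\it Step 2: an upper bound for the action.} Move $\rho\chi_{B_r}$ rigidly, with centre $y(t)e_1$ and $y'=b(y)$, from $y=1-D$ to $y=D-1$. This takes time at most $C\omega^{-1}\log D$. By \eqref{lap}, along the way $\cW\le\frac12b(y)^2+\frac12\omega^2r^2$. So this part has action at most $\bar c+C\omega\log D$. The two remaining stretches, which reach $y=\pm(D+r)$, cost at most $C\omega$ when covered at speed $\omega$.

The resulting curve lies in $\Gamma_0$, and it is symmetric if $y(0)=0$. By comparison with it, and by \eqref{upper}, every variational orbit has action at most $\bar c+C\omega\log D$ on $\R$, or on a half period between two turning times.

\smallskip
{\it Step 3: the crowd moves as a whole.} Let $m$ be a variational orbit as in the statement. Let $I=[t_-,t_+]$ be a long interval in the heteroclinic case, and such a half period in the periodic case. The end values approach the two wells as $I$ or the period grows, by \eqref{close} and \cite[Theorem 1.2 and Lemma 4.2]{CC}. So, reversing time if necessary, we may assume that $|I|\ge1$, that
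\[
\int u\,dm(t_+)-\int u\,dm(t_-)\ge\bar c-\omega,
\]
and that $m(t_0)$ gives mass $1/2$ to $\{x_1>0\}$ at some interior time $t_0$. We have
\[
\tfrac12|v|^2+W\ge\tfrac12(v_1-b(x_1))^2+v\cdot\nabla u .
\]
Integrating against $m$ and using Step 2,
\begin{equation}\label{excess}
\int_I\Big(\frac12\int(v_1-b(x_1))^2\,dm+\cI_*-\cI(m)\Big)dt\le\epsilon:=C\omega\log D .
\end{equation}
Take $D$ so large that $\epsilon\le\delta_1$ and $18\epsilon\le\frac1{12}$.

By \eqref{excess} there is $t_1\in I$ with $|t_1-t_0|\le1$ and $\cI_*-\cI(m(t_1))\le\epsilon$. Let $Q$ represent $m$, and let $Y(t)$ be the first coordinate of a path with law $Q$. By Lemma \ref{conc}, $Y(t_1)$ lies in some interval of length $R_0$ with probability at least $3/4$.

Let $\Phi$ be the flow of $y'=b(y)$ from time $t_1$ to time $t_0$. It is $3$-Lipschitz, because $\omega\le1$. By Gronwall's lemma and \eqref{excess},
\[
\E\,|Y(t_0)-\Phi(Y(t_1))|^2\le9\,\E\int_I|Y'-b(Y)|^2\,dt\le18\epsilon\le\tfrac1{12} .
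\]
By Chebyshev's inequality, $Y(t_0)$ lies in some interval of length $3R_0+2=R$ with probability at least $2/3$. This interval must contain the median $0$. So $m(t_0)$ gives mass at least $2/3$ to $\{|x_1|<R\}$.

\smallskip
{\it Step 4: conclusion.} For $t$ in a neighbourhood of $t_0$, the mass of $m(t)$ in $\{|x_1|<R\}$ is at least $1/2$. By \eqref{lap}, for these times
\[
\int\Delta W\,dm(t)\le dD^{-1/2}-D^{-1/2}\,\frac{D-R}{2R}<-C_0,
\]
provided $D$ is large in terms of $d,\alpha,\rho$. By Lemma \ref{entropy}, $m(t)$ cannot be saturated at almost every time of this neighbourhood.
\end{proof}

\end{document}
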